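\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{On non-vanishing and abundance for rank one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the canonical divisor of a rank one foliation on a projective variety of any dimension is semi-ample if and only if non-vanishing holds on every subscheme with invariant support. The same is true for pairs which are klt along the leaves.
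We also exhibit smooth rank one foliations with dense leaves and arbitrarily large numerical dimension for which non-vanishing fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The canonical divisor of a minimal foliation need not be semi-ample. On surfaces, Brunella and McQuillan \cite{Bru03, McQ08} found the two ways in which this happens. A Hilbert modular foliation has no pluricanonical forms at all, and $K_{\F}$ can be of degree zero but not torsion on an invariant cycle of rational curves.

For rank one foliations on threefolds, Cascini and Spicer \cite{CS25} showed that the problem disappears when the boundary contains an ample divisor (see also \cite{Li25}). They also proved abundance for numerically trivial rank one pairs in all dimensions. Without an ample boundary, Cascini, Mascharak and Spicer \cite{CMS26} found a threefold on which $K_{\F}$ is nef and big but has no canonical model, because no multiple of $K_{\F}$ has a section on a certain invariant surface.

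\medskip

In each of these examples, non-vanishing fails on an invariant subset. We prove that nothing else can go wrong, in any dimension. Say that a $\bb Q$-Cartier divisor $L$ is {\bf non-vanishing} on a closed subscheme $Y$ if, for some $m>0$, there is a section in $H^0(Y,\OO_Y(mL))$ which is non-zero at some point of $Y$.

\begin{theorem}[= Theorem \ref{t_abundance}]\label{t_main1}
Let $(\F,\Delta)$ be a rank one foliated pair on a normal projective variety $X$, with $K_{\F}$ $\bb Q$-Cartier. Assume that $(\F,\Delta)$ is klt along the leaves at every point of the stable base locus of $K_{\F}+\Delta$. This holds, for instance, if $\Delta=0$.

Then $K_{\F}+\Delta$ is semi-ample if and only if it is non-vanishing on every non-empty closed subscheme of $X$ whose support is $\F$-invariant.
\end{theorem}

The condition on $\Delta$ says that it meets the leaves with multiplicity less than one (see \S\ref{s_orders}). It cannot be relaxed to allow multiplicity one (Remark \ref{r_keel}). No other assumption is made on the singularities of $X$ or $\F$, and $K_{\F}+\Delta$ is not assumed to be nef or big. For a foliation with few invariant subvarieties, a single pluricanonical form is therefore enough:

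\begin{corollary}[= Corollary \ref{c_baselocus}]\label{c_main}
Let $X$ and $(\F,\Delta)$ be as in Theorem \ref{t_main1}.
\begin{enumerate}
\item Every connected component of the stable base locus of $K_{\F}+\Delta$ contains an invariant subvariety.
\item If $K_{\F}+\Delta$ is ample on the largest invariant closed subset of its stable base locus, then it is semi-ample.
\item If every invariant subvariety other than $X$ is a point and $\kappa(K_{\F}+\Delta)\ge 0$, then $K_{\F}+\Delta$ is semi-ample.
\end{enumerate}
\end{corollary}

Theorem \ref{t_main1} reduces abundance to non-vanishing. We do not classify the foliations for which non-vanishing fails. Our second result shows that such a classification must contain more than the tautological foliations on quotients of polydiscs, which have numerical dimension $\nu=1$.

\begin{theorem}[= Theorem \ref{t_examples}]\label{t_main2}
There are smooth rank one foliations $\F$ on projective manifolds $X$, with $K_{\F}$ nef and $\kappa(K_{\F})=-\infty$, of each of the following kinds:
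\begin{enumerate}
\item $\dim X=n$ is any even number $\ge 4$, $\nu(K_{\F})=n-1$, and almost every leaf is dense;
\item $\dim X=3N-6$ for any prime $N\ge 5$, $\nu(K_{\F})=2N-3$, and every leaf is dense.
\end{enumerate}
\end{theorem}

These manifolds are Mok's characteristic bundles, and the curvature computation and the ergodicity argument that we use are his \cite{Mok89} (see also \cite{DR15}). What we add is to read them as statements about the canonical divisor of the foliation by minimal discs, and to choose the lattice so that every leaf is dense.

\medskip

The proof of Theorem \ref{t_main1} has two parts. In Section \ref{s_criterion} we show that, in characteristic zero, a line bundle which is non-vanishing on all subschemes is semi-ample. This is in the line of the Zariski--Fujita theorem \cite{Zar62, Fuj83} and of the theorems of Keel \cite{Keel99} and Birkar \cite{Bir17}. The last two reduce semi-ampleness to a subscheme supported on the null locus, which is the whole variety unless the bundle is big.

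In Section \ref{s_abundance} we construct sections on subschemes which are not invariant. A pluricanonical form that vanishes to finite order along a leaf singles out a formal coordinate on that leaf, and the coordinate trivialises a multiple of $K_{\F}+\Delta$ at the very points where the form vanishes. The coordinate comes from a formal version of the normal forms of Kostov and Lando \cite{Kos84, Lan85}. Differentiation of sections along a foliation is used in a related way in \cite{Per01, CMS26}.

\section{Preliminary Results}

\subsection{Notations}
All schemes are of finite type over $\bb C$, and subvarieties are closed and irreducible. The stable base locus of $L$ is denoted by $\B(L)$. A {\bf rank one foliation} $\F$ on a normal variety $X$ is given by a saturated rank one subsheaf $T_{\F}\simeq\OO_X(-K_{\F})$ of $T_X$. A {\bf foliated pair} $(\F,\Delta)$ consists of $\F$ and an effective $\bb Q$-divisor $\Delta$ for which $K_{\F}+\Delta$ is $\bb Q$-Cartier. We always take $K_{\F}$, and hence $\Delta$, to be $\bb Q$-Cartier.

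\subsection{Orders of vanishing along the leaves}\label{s_orders}
Fix $r>0$ such that $rK_{\F}$ is Cartier. A trivialisation of $rK_{\F}$ on an open set $V\subset X$ defines a quasi-\'etale $\mu_r$-cover of $V$, on which the induced foliation has invertible tangent sheaf. A {\bf chart} is an affine open subset $U$ of such a cover on which this sheaf is generated by a derivation $\partial$ of $\OO_U$. If $K_{\F}$ is Cartier, we can take charts to be open subsets of $X$.

Any two of these covers are \'etale locally isomorphic over $X$. Thus a construction on charts descends to $X$ if it is independent of $\partial$ and compatible with \'etale maps over $X$. Taking $\mu_r$-invariants is exact, so this applies also to sections of a line bundle over a subscheme of $X$.

A closed subset $Z\subset X$ is {\bf invariant} if, in every chart, the radical ideal of its preimage is stable under $\partial$. In particular $X$ is invariant, and so is every point at which $\partial$ vanishes. In characteristic zero, the radical and the minimal primes of a $\partial$-stable ideal are $\partial$-stable \cite{Sei67}. Hence intersections and irreducible components of invariant sets are invariant. Every closed set lies in a smallest invariant closed set. It also contains a largest one, cut out by all the iterated derivatives of its equations.

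Let $J\subset \OO_U$ be a $\partial$-stable ideal, $f\in\OO_U/J$, and $x$ a closed point of $V(J)$. We put
\[
\ord_x f=\min\{i\ge 0\mid (\partial^if)(x)\neq 0\}\in\bb N\cup\{\infty\}.
\]
This number is additive on products, and it does not change if $f$ or $\partial$ is multiplied by a unit. The sets $\{\ord f\ge k\}$ are closed, and $\{\ord f=\infty\}$ is invariant.

Let $m\Delta$ be Cartier, with equation $d$ in a chart. We say that $(\F,\Delta)$ is {\bf klt along the leaves} at $x\in X$ if $\ord d<m$ at the points over $x$. If $X$ and $\F$ are smooth at $x$, then $\frac1m\ord_xd$ is the local intersection number of $\Delta$ with the leaf through $x$.

\subsection{Section rings}
We need three algebraic lemmas and an extension lemma.

\begin{lemma}\label{l_finite}
Let $L$ be a semi-ample line bundle on a projective scheme $Y$, and let $\mathcal G$ be a coherent sheaf on $Y$.

Then $\bigoplus_{m\ge0}H^0(Y,L^m)$ is a finitely generated $\bb C$-algebra, and $\bigoplus_{m\ge0}H^i(Y,\mathcal G\otimes L^m)$ is a finite module over it for every $i$.
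\end{lemma}
\begin{proof}
Write $L^a=\varphi^*\OO(1)$ with $a>0$ and $\varphi\colon Y\to\bb P^N$. For $0\le b<a$ and $j\gg0$, Serre vanishing gives
\[
H^i(Y,\mathcal G\otimes L^{aj+b})=H^0\bigl(\bb P^N,R^i\varphi_*(\mathcal G\otimes L^b)(j)\bigr).
\]
So the ring and the modules are all finite over the homogeneous coordinate ring of $\bb P^N$.
\end{proof}

Call a ring homomorphism {\bf subintegral} if it is finite, induces a bijection on spectra, and induces isomorphisms on all residue fields.

\begin{lemma}\label{l_derivation}
Let $\delta\colon A\to M$ be a $\bb C$-derivation from a $\bb C$-algebra to an $A$-module. Assume that $A$ is finite over $A'=\ker\delta$.

Then $A'\to A$ is subintegral.
\end{lemma}
\begin{proof}
Let $R$ be the strict henselisation of $A'$ at a prime $\mathfrak p$. Since $\delta$ is $A'$-linear and $R$ is flat, $R$ is the kernel of the derivation $\delta\otimes 1$ of $A\otimes_{A'}R$. This algebra is a finite product of local rings. Derivations kill idempotents, so it is local. Hence $\Spec A$ has exactly one geometric point over a geometric point at $\mathfrak p$. In characteristic zero, this means that there is one prime over $\mathfrak p$ and that it has the same residue field.
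\end{proof}

\begin{lemma}\label{l_chain}
Let $S_1\leftarrow S_2\leftarrow\cdots$ be subintegral homomorphisms of finitely generated $\bb C$-algebras, and let $H$ be a finite $S_1$-module. Let $N_1\subset N_2\subset\cdots\subset H$ be a chain in which $N_k$ is an $S_k$-submodule.

Then the chain is stationary.
\end{lemma}
\begin{proof}
We identify the spectra of all the $S_k$. The support of a finite $S_j$-module, and its length at a prime, are unchanged when it is regarded as an $S_k$-module for $k\ge j$.

Suppose that the chain is not stationary. Let $d\ge0$ be the least integer such that, for some $j$, the support of $N_k/N_j$ has dimension at most $d$ for all $k\ge j$. Let $T$ be the largest $S_j$-submodule of $H/N_j$ whose support has dimension at most $d$. If $x\in N_k/N_j$, then the annihilator of $x$ in $S_k$ kills $S_jx$, so $x\in T$. Thus $N_k/N_j\subset T$ for all $k\ge j$.

Let $\lambda_k$ be the sum of the lengths of $N_k/N_j$ at the generic points of the $d$-dimensional components of the support of $T$. The sequence $\lambda_k$ is non-decreasing, and it is bounded by the same sum for $T$. So it is constant for $k\ge j'$, for some $j'\ge j$. Then, for all $k\ge j'$, the module $N_k/N_{j'}$ has support of dimension less than $d$, and it is zero if $d=0$. This is a contradiction.
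\end{proof}

\begin{lemma}\label{l_extension}
Let $L$ be a line bundle on a scheme $Y$, and let $\tau$ be a nowhere vanishing section of $L$ on an open subscheme $W$. Let $\overline W$ be the closure of $W$ with its reduced structure. Assume that $\tau|_{W_{\rm red}}$ extends to a section $\tau_0$ on $\overline W$ which vanishes on $\overline W\setminus W$.

Then some positive power of $\tau$ extends to $Y$.
\end{lemma}
\begin{proof}
Let $K$ be the radical ideal of $Y\setminus W$. By the Artin--Rees lemma, we can fix $c$ such that $K^c$ has no non-zero local section supported on $Y\setminus W$. An extension of $\tau^N$ to a section of $K^c\otimes L^N$ is then unique, so it is enough to find one locally for all sufficiently divisible $N$.

We may thus take $Y=\Spec A$ and $L$ trivial. Some power $\tau_0^a$ is the restriction of an element $g\in K$. Then $W=\Spec A_g$ and $\tau^a=g+n$, with $n\in A_g$ nilpotent. By the binomial formula, $(g+n)^N$ lies in the image of $g^cA$ for all $N\gg0$.
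\end{proof}

\section{A criterion for semi-ampleness}\label{s_criterion}

No foliation appears in this section. We first lift sections from the zero scheme of a given section. The point is that the obstructions are $t$-torsion classes in a graded module, and that this torsion has bounded exponent.

\begin{proposition}\label{p_lift}
Let $L$ be a line bundle on a projective scheme $X$ and let $t\in H^0(X,L)$. Assume that $L$ is semi-ample on the zero scheme $D_k$ of $t^k$ for every $k\ge1$.

Then $L$ is semi-ample.
\end{proposition}
\begin{proof}
After replacing $L$ and $t$ by powers, we may assume that $t$ and $t^2$ have the same annihilator in $\OO_X$. Let $I$ be the ideal of $D_1$. Then multiplication by $t$ is injective on $I$, so we have isomorphisms
\begin{equation}\label{e_shift}
t^k\colon I\otimes L^{-k}\xrightarrow{\ \sim\ } I^{k+1},\qquad
t^k\colon I/I^2\otimes L^{-k}\xrightarrow{\ \sim\ } I^{k+1}/I^{k+2}.
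\end{equation}
For $m\in\bb Z$ and $k\ge 1$ we put
\[
M_m=H^1(X,I\otimes L^m),\qquad H_m=H^1(X,I/I^2\otimes L^m),
\]
\[
S_k=\bigoplus_{m\ge0}H^0(D_k,L^m),\qquad H=\bigoplus_{m\ge0}H_m.
\]
Multiplication by $t$ maps $M_m$ to $M_{m+1}$, and by \eqref{e_shift} the sequence
\begin{equation}\label{e_exact}
M_{m-1}\xrightarrow{\ t\ }M_m\longrightarrow H_m
\end{equation}
is exact. We call an element of $M_m$ torsion if a power of $t$ kills it.

\medskip

{\bf Step 1: the maps $S_{k+1}\to S_k$ are subintegral.}
By Lemma \ref{l_finite}, the algebras $S_k$ are finitely generated, $S_k$ is finite over $S_{k+1}$, and $H$ is a finite $S_1$-module. Since $D_k\subset D_{k+1}$ is defined by an ideal of square zero, the kernel of $S_{k+1}\to S_k$ has square zero. Its image is the kernel of the connecting map
\[
S_k\longrightarrow\bigoplus_{m\ge0}H^1(X,I^k/I^{k+1}\otimes L^m).
\]
This map sends a section to the \v Cech cocycle formed by the differences of its local lifts, so it is a derivation. Lemma \ref{l_derivation} applies.

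\medskip

{\bf Step 2: there is $c>0$ such that $t^c$ kills the torsion of $M_m$ for all $m\ge-1$.}
Let $N_k\subset H$ be the image of the kernel of $t^k$ on $\bigoplus_{m\ge0}M_m$. Clearly $N_k\subset N_{k+1}$. By \eqref{e_shift}, the kernel of $t^k$ on $M_m$ is the image of the connecting map
\[
H^0(X,I/I^{k+1}\otimes L^{m+k})\longrightarrow H^1(X,I^{k+1}\otimes L^{m+k})\simeq M_m.
\]
Therefore $N_k$ is the sum of the images of the connecting maps of the sequence
\[
0\to I^{k+1}/I^{k+2}\to I/I^{k+2}\to I/I^{k+1}\to0,
\]
twisted by $L^{m+k}$ for $m\ge 0$. This is a sequence of $\OO_{D_{k+1}}$-modules, so $N_k$ is an $S_{k+1}$-submodule of $H$. By Step 1 and Lemma \ref{l_chain}, there is $c>0$ with $N_k=N_c$ for all $k\ge c$. As $M_{-1}$ has finite dimension, we may increase $c$ so that $t^c$ kills the torsion of $M_{-1}$.

We now argue by induction on $m$. Let $x\in M_m$ be torsion, with $m\ge0$. Its image in $H_m$ lies in $N_c$. By \eqref{e_exact}, we can write $x=x'+ty$ with $t^cx'=0$ and $y\in M_{m-1}$. Then $y$ is torsion, so $t^cy=0$, and hence $t^cx=0$.

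\medskip

{\bf Step 3: lifting sections.}
Let $a\in H^0(D_{c+1},L^m)$ with $m\ge c$, and let
\[
x\in H^1(X,I^{c+1}\otimes L^m)\simeq M_{m-c}
\]
be the obstruction to lifting $a$ to $X$. The obstruction to lifting $a|_{D_1}$ to $X$ is then $t^cx\in M_m$. This class maps to zero in $H^1(X,L^m)$, and $t\colon M_m\to M_{m+1}$ factors through $H^1(X,L^m)$. So $t^{c+1}x=0$, and Step 2 gives $t^cx=0$. Thus $a|_{D_1}$ lifts to $X$.

Since $L$ is semi-ample on $D_{c+1}$, it follows that $\B(L)$ does not meet $D_1$. But $\B(L)\subset D_1$, so it is empty.
\end{proof}

\begin{theorem}\label{t_criterion}
Let $L$ be a line bundle on a projective scheme $X$. Assume that $L$ is non-vanishing on every non-empty closed subscheme of $X$.

Then $L$ is semi-ample.
\end{theorem}
\begin{proof}
Suppose not. Among the closed subschemes on which $L$ is not semi-ample, choose $Y$ with minimal support. There is $t\in H^0(Y,L^m)$, with $m>0$, which is non-zero at some point. The zero schemes of the powers of $t$ have smaller support than $Y$, so $L$ is semi-ample on each of them. By Proposition \ref{p_lift}, $L$ is semi-ample on $Y$, which is a contradiction.
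\end{proof}

\begin{remark}
Theorem \ref{t_criterion} is false over $\overline{\bb F}_p$. Totaro \cite{Tot09} constructed a smooth curve $C$ on a surface with $C^2=0$ such that no multiple of $C$ moves, while $\OO(C)$ is torsion on every thickening of $C$. The characteristic enters our proof through Lemma \ref{l_derivation}.
\end{remark}

\section{Semi-ampleness for rank one foliated pairs}\label{s_abundance}

We now prove Theorem \ref{t_main1}, starting from a normal form for pluri-differentials on a formal disc.

Let $A$ be a Noetherian $\bb C$-algebra with nilradical $\mathfrak n$. Let $m>0$ and $k,l\ge0$ be integers, and let $P,Q\in A[[z]]$ satisfy
\[
P\equiv\rho z^k+\cdots,\qquad Q\equiv\sigma z^l+\cdots\pmod{\mathfrak n},
\]
where $\rho$ and $\sigma$ are units of $A/\mathfrak n$ and the dots stand for terms of higher order. A {\bf coordinate} is a series $w\in zA[[z]]$ such that $w'(0)$ is a unit. For each coordinate $w$, the Weierstrass preparation theorem gives unique monic polynomials $p$ and $q$ over $A$, of degrees $k$ and $l$ and with all their other coefficients in $\mathfrak n$, such that
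\[
(p(w))=(P),\qquad (q(w))=(Q)
\]
as ideals of $A[[z]]$. Both $P$ and $Q$ divide a power of $z$, so they are not zero divisors. We call $w$ {\bf adapted} if
\[
\frac{P}{Q}\,dz^m=\frac{p(w)}{q(w)}\,dw^m.
\]

\begin{lemma}\label{l_normalform}
In this setting, assume that $e=m+k-l$ is positive, and let $c\in A/\mathfrak n$ satisfy $c^e=\rho/\sigma$.

Then there is a unique adapted coordinate $w$ with $w'(0)\equiv c\pmod{\mathfrak n}$.
\end{lemma}
\begin{proof}
First let $\mathfrak n=0$. The equation to be solved is $w^{k-l}(w')^m=P/Q$. For $w=cz(1+\sum_{i\ge1}a_iz^i)$, the left hand side is
\[
c^ez^{k-l}\Bigl(1+\sum_{i\ge1}\bigl((e+mi)a_i+b_i\bigr)z^i\Bigr),
\]
where $b_i$ is a polynomial in $a_1,\dots,a_{i-1}$. Since $e+mi\neq0$, there is a unique solution.

In general, we use induction on the largest $j$ such that $\mathfrak i=\mathfrak n^j$ is non-zero. Let $w$ be a coordinate which lifts the solution over $A/\mathfrak i$, and let $p,q$ be its polynomials. Then
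\[
\frac PQ\,dz^m=(1+\epsilon)\frac{p(w)}{q(w)}\,dw^m\qquad\text{with }\epsilon\in\mathfrak i[[w]].
\]
The other lifts are the coordinates $\tilde w=w(1+\eta)$ with $\eta\in\mathfrak i[[w]]$. Since $\mathfrak i\mathfrak n=0$, we have $p(\tilde w)=(1+k\eta)p(w)$ and $q(\tilde w)=(1+l\eta)q(w)$. Thus $p$ and $q$ are also the polynomials of $\tilde w$, and
\[
\frac{p(\tilde w)}{q(\tilde w)}\,d\tilde w^m=\Bigl(1+e\eta+mw\frac{d\eta}{dw}\Bigr)\frac{p(w)}{q(w)}\,dw^m.
\]
So $\tilde w$ is adapted exactly when $e\eta+mw\,d\eta/dw=\epsilon$. This equation has a unique solution, because $e+mi\neq0$ for all $i\ge0$.
\end{proof}

The next result carries non-vanishing from invariant subschemes to arbitrary ones.

\begin{proposition}\label{p_nonvanishing}
Let $(\F,\Delta)$ be a rank one foliated pair on a normal projective variety $X$, with $K_{\F}$ $\bb Q$-Cartier, and put $L=K_{\F}+\Delta$. Let $Y\subset X$ be a non-empty closed subscheme, at every point of which $(\F,\Delta)$ is klt along the leaves. Let $Z$ be the smallest invariant closed subset containing the support of $Y$. Assume that $L$ is non-vanishing on every closed subscheme with support $Z$.

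Then $L$ is non-vanishing on $Y$.
\end{proposition}
\begin{proof}
{\bf Step 1: choice of an open subset of $Y$.}
In a chart $U$, let $J$ be the radical ideal of the preimage of $Z$. Choose $N$ such that $J^N\subset I_Y\OO_U$ in all charts. The ideal $J^N$ is $\partial$-stable. The subscheme $Z'\subset X$ defined by $I_Z^N$ contains $Y$. By assumption there is a section $s\in H^0(Z',\OO_{Z'}(mL))$ which is non-zero at some point. After taking a power, we may assume that $mK_{\F}$ and $m\Delta$ are Cartier.

Let $\theta$ be the generator of the canonical sheaf of the foliation on $U$ which is dual to $\partial$. Shrinking $U$, let $d$ be an equation of $m\Delta$. Since $I_Z^N\OO_U\subset J^N$, we can write
\[
s=f\cdot\frac{\theta^m}{d}\qquad\text{with } f\in\OO_U/J^N.
\]
For closed points $x\in Z$, put $k(x)=\ord_xf$ and $l(x)=\ord_xd$. These numbers do not depend on any choices, and $l(x)<m$ for $x\in Y$.

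The set $\{k(x)=\infty\}$ is invariant and is a proper closed subset of $Z$. By the minimality of $Z$, it does not contain $Y$. If $k(x)=0$ for some $x\in Y$, then $s|_Y$ is the required section. So assume that $k(x)\ge1$ on $Y$.

Choose a point of $Y$ at which $k(x)+l(x)$ is minimal, and let $k$ and $l$ be the two values there. Let $W\subset Y$ be the non-empty open subscheme on which $k(x)\le k$ and $l(x)\le l$. By minimality, both inequalities are equalities on $W$. Hence $k(x)\ge k$ and $l(x)\ge l$ on $\overline W$, and $W$ is the subset of $\overline W$ on which both of the functions
\[
\rho=\partial^kf/k!\qquad\text{and}\qquad \sigma=\partial^ld/l!
\]
are non-zero. Put $e=m+k-l>0$.

\medskip

{\bf Step 2: a trivialisation of $emL$ on the scheme $W$.}
Let $\Spec A$ be an affine open subscheme of $W\times_XU$. The formal flow of $\partial$ is the ring homomorphism
\[
\chi\colon\OO_U\to A[[z]],\qquad g\mapsto\sum_{i\ge0}(\partial^ig)|_{\Spec A}\,\frac{z^i}{i!}.
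\]
It is the only homomorphism which reduces to the restriction map modulo $z$ and satisfies $\chi\circ\partial=\frac{d}{dz}\circ\chi$. It kills $J^N$, so $P=\chi(f)$ and $Q=\chi(d)$ are defined. By Step 1, they satisfy the hypotheses of Lemma \ref{l_normalform}, with leading coefficients $\rho$ and $\sigma$.

After a finite \'etale cover of $\Spec A$, we can choose $c$ with $c^e=\rho/\sigma$. Let $w$ be the corresponding adapted coordinate. Then $dw^m/q(w)$ is a generator of the module $A[[z]]\cdot dz^m/Q$. Let $v\in A^\times$ be the constant term of its coefficient:
\[
v=\left.\frac{Q}{q(w)}\,(w')^m\right|_{z=0}.
\]
Locally, any other choice of $c$ is of the form $\zeta c$ with $\zeta\in\bb C$ and $\zeta^e=1$. By uniqueness, it replaces $w$ by $\zeta w$ and $v$ by $\zeta^{m-l}v$. Thus $v^e$ descends to the original ring $A$, and we set
\[
\tau=v^e\Bigl(\frac{\theta^m}{d}\Bigr)^e.
\]

We check that $\tau$ is independent of $d$ and $\partial$. Multiplying $d$ by a unit changes neither the differential $P\,dz^m/Q$ nor the ideals $(P)$ and $(Q)$, so it does not change $w$ or $\tau$. Now replace $\partial$ by $u\partial$, with $u$ a unit, so that $\theta$ becomes $\theta/u$. Let $\varphi\in zA[[z]]$ be the solution of $\varphi'=\chi(u)\circ\varphi$. By the characterisation of $\chi$, the new formal flow is $g\mapsto\chi(g)\circ\varphi$. Thus the new differential and the new ideals are the pull-backs of the old ones by $\varphi$. The adapted coordinates become $w\circ\varphi$, and $v$ becomes $\varphi'(0)^mv=u^mv$. So $\tau$ is unchanged.

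The construction commutes with \'etale maps. It therefore defines a nowhere vanishing section $\tau\in H^0(W,\OO_W(emL))$.

\medskip

{\bf Step 3: extension to $Y$.}
Modulo nilpotents we have $q(w)=w^l$, so $v=\sigma c^{m-l}$ and
\[
\tau|_{W_{\rm red}}=\rho^{m-l}\sigma^{k}\Bigl(\frac{\theta^m}{d}\Bigr)^e.
\]
The right hand side is regular on the reduced preimage of $\overline W$ in each chart. These expressions agree over the dense open set $W$, so they define a section on $\overline W$. It vanishes on $\overline W\setminus W$, because $m-l\ge 1$ and $k\ge1$. By Lemma \ref{l_extension}, a power of $\tau$ extends to $Y$, and the extension is non-zero at the points of $W$.
\end{proof}

\begin{theorem}\label{t_abundance}
Let $(\F,\Delta)$ be a rank one foliated pair on a normal projective variety $X$, with $K_{\F}$ $\bb Q$-Cartier. Assume that $(\F,\Delta)$ is klt along the leaves at every point of $\B(K_{\F}+\Delta)$.

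Then $K_{\F}+\Delta$ is semi-ample if and only if it is non-vanishing on every non-empty closed subscheme of $X$ whose support is invariant.
\end{theorem}
\begin{proof}
Put $L=K_{\F}+\Delta$. The condition is clearly necessary. Assume that it holds, and let $Y\subset X$ be a non-empty closed subscheme. If $Y$ is not supported in $\B(L)$, then a global section of a multiple of $L$ is non-zero at some point of $Y$. If $Y$ is supported in $\B(L)$, then Proposition \ref{p_nonvanishing} applies. In both cases $L$ is non-vanishing on $Y$. By Theorem \ref{t_criterion}, $L$ is semi-ample.
\end{proof}

\begin{corollary}\label{c_baselocus}
Let $X$ and $(\F,\Delta)$ be as in Theorem \ref{t_abundance}, and put $L=K_{\F}+\Delta$.
\begin{enumerate}
\item Every connected component of $\B(L)$ contains an invariant subvariety.
\item If $L$ is ample on the largest invariant closed subset of $\B(L)$, then $L$ is semi-ample.
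\item If every invariant subvariety other than $X$ is a point and $\kappa(L)\ge0$, then $L$ is semi-ample.
\end{enumerate}
\end{corollary}
\begin{proof}
Ampleness does not depend on nilpotents, so (2) follows from Theorem \ref{t_abundance}. In (3), the largest invariant closed subset of $\B(L)$ is finite, so (2) applies.

For (1), suppose that $B$ is a connected component of $\B(L)$ which contains no invariant subvariety. Let $Y$ be a non-empty closed subscheme supported in $B$, and let $Z$ be the smallest invariant closed set containing it. An irreducible component of $Z$ which meets $B$ is invariant, so it is not contained in $\B(L)$. Hence $L$ is non-vanishing on every subscheme with support $Z$. By Proposition \ref{p_nonvanishing}, it is non-vanishing on $Y$.

Choose $m$ such that the base scheme of $|mL|$ has support $\B(L)$. Let $\mu\colon X'\to X$ be the blow-up of the part of this scheme which is disjoint from $B$, and let $E$ be the exceptional Cartier divisor. Then $\mu$ is an isomorphism near $B$. The divisor $L'=\mu^*(mL)-E$ agrees with $mL$ near $B$ and is globally generated away from $B$. So $L'$ is non-vanishing on every non-empty closed subscheme of $X'$, and it is semi-ample by Theorem \ref{t_criterion}. Since $X$ is normal, sections of multiples of $L'$ give sections of multiples of $L$. Thus $B$ does not meet $\B(L)$, which is absurd.
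\end{proof}

Here is a case in which no non-vanishing has to be assumed.

\begin{corollary}
Let $\F$ be a rank one foliation on a projective manifold $X$ with $H^0(X,\Omega^1_X)\neq0$. Assume that every invariant subvariety other than $X$ is a point.

Then $K_{\F}$ is semi-ample.
\end{corollary}
\begin{proof}
If every global $1$-form vanished on $T_{\F}$, the general fibre of the Albanese map would be a proper invariant subset of positive dimension. So some $1$-form gives a non-zero section of $K_{\F}$, and Corollary \ref{c_baselocus}(3) applies.
\end{proof}

\begin{remark}\label{r_keel}
Theorem \ref{t_abundance} fails if $\Delta$ is allowed to meet the leaves with multiplicity one. Let $C$ be a smooth projective curve of genus at least two, let $\F$ be the foliation on $C\times C$ induced by a projection, and let $\Delta$ be the diagonal. Then $K_{\F}+\Delta$ is big, and it is ample on every fibre. So it is non-vanishing on all non-empty subschemes with invariant support. Keel \cite[\S3]{Keel99} showed that it is not semi-ample.
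\end{remark}

\section{Foliations without pluricanonical forms}

This section contains the proof of Theorem \ref{t_main2}. For Hermitian symmetric spaces and characteristic bundles we follow \cite{Mok89}.

Let $G$ be a connected almost simple linear Lie group of Hermitian type and of real rank at least two. Let $K\subset G$ be a maximal compact subgroup, $T\subset K$ a maximal torus, and
\[
\mathfrak g_{\bb C}=\mathfrak p^+\oplus\mathfrak k_{\bb C}\oplus\mathfrak p^-
\]
the usual decomposition. Choose positive roots which include the set $\Psi$ of roots of $\mathfrak p^+$, and let $\alpha\in\Psi$ be the highest root. Each $\beta\in\Psi$ gives an $\mathfrak{sl}_2$-triple $e_\beta$, $e_{-\beta}=\overline{e_\beta}$, $h_\beta$, and a non-compact subgroup $H_\beta\subset G$ which is locally isomorphic to ${\rm SL}_2(\bb R)$. The set
\[
\Psi_0=\{\beta\in\Psi\mid\alpha(h_\beta)=0\}
\]
is non-empty, because the rank is at least two.

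The domain $D=G/K$ is open in its compact dual $\check D$, and its tangent space at the base point is $\mathfrak p^+$. Let $\check X$ be the $G_{\bb C}$-orbit of $[e_\alpha]$ in the bundle of tangent lines of $\check D$. Its fibre over the base point is the highest weight orbit $K_{\bb C}[e_\alpha]=K[e_\alpha]$, which is projective. In particular, $G$ acts transitively on $\check X|_D$. For a torsion free cocompact lattice $\Gamma\subset G$, the {\bf characteristic bundle} is
\[
X=\Gamma\backslash(\check X|_D).
\]
It is a closed submanifold of the bundle of tangent lines of the projective manifold $\Gamma\backslash D$. We write $\OO_X(-1)$ for the tautological line bundle.

\begin{proposition}\label{p_characteristic}
There is a smooth rank one foliation $\F$ on $X$ with $T_{\F}\simeq\OO_X(-1)$, whose leaves are the images of the $H_\alpha$-orbits in $\Gamma\backslash G$. Almost every leaf is dense, $K_{\F}$ is nef, and
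\[
\nu(K_{\F})=\dim X-|\Psi_0|,\qquad\kappa(K_{\F})=-\infty.
\]
\end{proposition}
\begin{proof}
The stabiliser of $[e_\alpha]$ in $G_{\bb C}$ is parabolic, hence connected. Its Lie algebra is $\mathfrak q=\mathfrak p^-\oplus\mathfrak q'$, where $\mathfrak q'\subset\mathfrak k_{\bb C}$ is the stabiliser of $\bb Ce_\alpha$. For $\beta\in\Psi$, the element $[e_{-\beta},e_\alpha]\in\mathfrak k_{\bb C}$ is zero, or lies in the Cartan subalgebra, or is a positive root vector. In each case it lies in $\mathfrak q'$, since $\alpha$ is the highest root. So $[\mathfrak q,e_\alpha]\subset\mathfrak q+\bb Ce_\alpha$.

Thus $e_\alpha$ spans a $\mathfrak q$-stable line in $\mathfrak g_{\bb C}/\mathfrak q$, and it defines a $G_{\bb C}$-invariant holomorphic line subbundle of $T_{\check X}$. This subbundle projects isomorphically onto the tautological bundle. It descends to a smooth foliation $\F$ on $X$ with the stated leaves.

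By Moore's theorem \cite{Moo66}, every non-compact closed subgroup of $G$ acts ergodically on $\Gamma\backslash G$. Applied to $H_\alpha$, this shows that almost every leaf is dense.

The invariant metric on $D$ induces a metric on $\OO_X(1)$. The horizontal spaces of the Chern connection are tangent to $X$, since the holonomy lies in $K$. The curvature of $\OO_X(1)$ at $[e_\alpha]$ is the orthogonal sum of the Fubini--Study form on the fibre and a form on the horizontal space $\mathfrak p^+$. The latter is minus the bisectional curvature, that is, a positive multiple of $\xi\mapsto\|[e_\alpha,\overline\xi]\|^2$. Its kernel is spanned by the $e_\beta$ with $\beta\in\Psi_0$. So $c_1(K_{\F})$ is represented by a semi-positive form of constant rank $\dim X-|\Psi_0|$. This proves nefness and the formula for $\nu$.

Finally, let $s\in H^0(X,\OO_X(m))$ with $m>0$. Evaluating $s$ on the translates of $e_\alpha^{\otimes m}$ gives a smooth function $\phi$ on $\Gamma\backslash G$. It transforms under $T$ by the non-trivial character $m\alpha$, and it is killed by $\mathfrak p^-$ because $s$ is holomorphic. Take $\beta\in\Psi_0$. Then $e_{-\beta}\phi=0$ and $h_\beta\phi=0$, so $e_{-\beta}e_\beta\phi=0$. Integration by parts gives
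\[
\|e_\beta\phi\|^2=-\langle e_{-\beta}e_\beta\phi,\phi\rangle=0.
\]
Hence $\phi$ is $H_\beta$-invariant, and it is constant by Moore's theorem. Its transformation law under $T$ forces $\phi=0$.
\end{proof}

\begin{theorem}\label{t_examples}
There are smooth rank one foliations $\F$ on projective manifolds $X$, with $K_{\F}$ nef and $\kappa(K_{\F})=-\infty$, of each of the following kinds:
\begin{enumerate}
\item $\dim X=n$ is any even number $\ge 4$, $\nu(K_{\F})=n-1$, and almost every leaf is dense;
\item $\dim X=3N-6$ for any prime $N\ge 5$, $\nu(K_{\F})=2N-3$, and every leaf is dense.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), take $G={\rm SO}_0(2,d)$ with $d\ge3$, and any torsion free cocompact lattice \cite{Bor63}. Here $\dim D=d$, the fibres of $X\to\Gamma\backslash D$ are quadrics of dimension $d-2$, and $|\Psi_0|=1$. Proposition \ref{p_characteristic} gives the claim, with $n=2d-2$.

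\medskip

For (2), take $G={\rm SU}(2,N-2)$. Here $\dim D=2(N-2)$, the fibres are $\bb P^1\times\bb P^{N-3}$, and $|\Psi_0|=N-3$. This gives the stated dimensions. It remains to choose $\Gamma$ such that every $H_\alpha$-orbit is dense.

Let $E$ be an imaginary quadratic field. Let $\mathcal D$ be the central division $E$-algebra of degree $N$ with invariants $\pm1/N$ at the two places over a split prime, and zero elsewhere. It has an involution of the second kind. After twisting by a suitable Hermitian element, the special unitary group $\mathbf G$ of this involution satisfies $\mathbf G(\bb R)\simeq G$. Since $\mathbf G$ is anisotropic over $\bb Q$, a torsion free arithmetic subgroup $\Gamma$ is cocompact.

We recall why $\mathbf G$ has no proper connected non-commutative $\bb Q$-subgroup (cf. \cite{GG09}). Such a subgroup is reductive, as $\mathbf G$ is anisotropic. So its derived group $\mathbf M$ is semisimple and non-trivial. The $E$-span of $\mathbf M(\bb Q)$ is a non-commutative subalgebra of $\mathcal D$, hence it is $\mathcal D$, since $N$ is prime. Thus the natural $N$-dimensional representation of $\mathbf M$ is absolutely irreducible. It is faithful and of prime dimension, so $\mathbf M$ is absolutely almost simple. The Tits algebra of this representation is $\mathcal D$. Its order $N$ in the Brauer group therefore divides the order of the centre of the simply connected cover of $\mathbf M$ \cite{Tits71}. As $N\ge5$, the group $\mathbf M$ is of type $A_j$ with $N\mid j+1$. Hence $\mathbf M=\mathbf G$.

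Now let $g\in G$. The group $H=gH_\alpha g^{-1}$ is generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Rat91}, the closure of $\Gamma H$ in $\Gamma\backslash G$ is $\Gamma M$, for a closed connected subgroup $M\supset H$ in which $M\cap\Gamma$ is a lattice. By the Borel density theorem \cite[\S4.7]{Mor05}, the Zariski closure of $M\cap\Gamma$ contains every unipotent one-parameter subgroup of $M$, so it contains $H$. It is defined over $\bb Q$, hence it equals $\mathbf G$. It also normalises the Lie algebra of $M$, so $M=G$. Thus the orbit $\Gamma gH_\alpha=\Gamma Hg$ is dense.
\end{proof}

The foliations in Theorem \ref{t_examples}(2) have no invariant subvariety other than $X$. Therefore the hypothesis $\kappa\ge0$ in Corollary \ref{c_main}(3) cannot be replaced by nefness together with a fixed lower bound on the numerical dimension.

\end{document}
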